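\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{A Short Proof of the Long-time Asymptotics for the Fifth-order Modified KdV Equation in Low Regularity Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\bf Abstract.} We give a short proof of the theorem of Liu, Chen and Guo on the long-time behavior of the fifth-order modified KdV equation with rough, weighted data. A variational identity on the real line replaces the $\bar\partial$ steepest descent method, and one exact conservation law replaces the $I$-method. The proof covers $H^{s,1}(\R)$ for all $s\ge3/4$, where $s>19/22$ was required before. We correct a sign in the original statement. We also show that its two exponentially small error bounds are false, and prove the optimal uniform bound in their place.
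\end{quote}

\section{Introduction}

The defocusing modified KdV equation $u_t-6u^2u_x+u_{xxx}=0$ is the first of a hierarchy of integrable flows. The next one is
\begin{equation}\label{eq}
u_t+\partial_x^5u+30u^4u_x-10u^2u_{xxx}-10u_x^3-40uu_xu_{xx}=0,\qquad u(x,0)=u_0(x),
\end{equation}
for a real function $u$ on the line. Kwon \cite{Kw} proved local well-posedness of \eqref{eq} in $H^s$ for $s\geq3/4$, and Gr\"unrock \cite{Gr} treated the whole hierarchy.

The long-time analysis of such equations goes back to Zakharov and Manakov \cite{ZM}, Its \cite{It}, and Deift and Zhou \cite{DZ93}. Weighted Sobolev data were reached for the NLS equation in \cite{DZ03}, and with the sharp error by the $\bar\partial$ method of Dieng, McLaughlin and Miller \cite{DMM}. Chen and Liu \cite{CL} applied that method to the modified KdV equation, and Wang and Ma \cite{WM} to more general phases. Huang and Zhang \cite{HZ} obtained Painlev\'e expansions for the hierarchy with Schwartz data. For \eqref{eq}, Liu, Chen and Guo \cite{LCG} combined the $\bar\partial$ method with the $I$-method. Their theorem describes the solution in five regions of the $(x,t)$-plane for data in $H^{s,1}=\{u\in H^s:xu\in L^2\}$, $s>19/22$.

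Our proof of that theorem rests on three points.

(i) The solution is the stationary value of a quadratic functional on $L^2(\R)$. Inserting parabolic cylinder functions as trial functions gives the oscillatory asymptotics. Only a \emph{linear} oscillatory integral has to be estimated. There is no $\bar\partial$ problem, no small-norm Riemann--Hilbert (RH) problem, and no operator argument to separate the stationary points.

(ii) In the other regions we compare two reflection coefficients that agree at the origin. The same identity and the same linear estimate apply, and no further trial function is needed.

(iii) A Riccati substitution gives a positive conserved quantity that controls $\|u(t)\|_{H^s}$ for all time. No multilinear estimate is needed beyond the local theory.

Several ingredients are borrowed. The conjugation by $\delta$ and the parabolic cylinder model come from \cite{It,DZ93}, and the resolvent bound based on $\|r\|_\infty<1$ is used in \cite{DZ03}. The closest work in method is the real-variable stationary phase theory of Varzugin \cite{Va} and Do \cite{Do}, which proceeds by a chain of reductions between RH problems. X.~Chen \cite{Ch} recently used coercivity and the constant-reflection model to obtain $L^2$ asymptotics for NLS. Lemma \ref{var} adapts the variational principles of scattering theory \cite{Ko,LS}, and Lemma \ref{lin} is a linear relative of the Stokes formula in \cite{DMM}. Controlling Sobolev norms by the transmission coefficient is the idea of Koch and Tataru \cite{KT} and of Killip, Vi\c san and Zhang \cite{KVZ}. We carry it out with the classical B\"acklund substitution \cite{Wa}. The final approximation step follows \cite{CL,LCG}.

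\subsection{Formulation of the Riemann--Hilbert problem}

Let $\sigma_1,\sigma_3$ be the Pauli matrices. Let $Z_\pm(x,k)$ solve $Z_x=ik[\sigma_3,Z]+u_0\sigma_1Z$ with $Z_\pm\to I$ as $x\to\pm\infty$. For real $k$ define $a$, $b$ and $r$ by
\[
Z_+e^{ikx\sigma_3}=Z_-e^{ikx\sigma_3}\begin{pmatrix}a&\bar b\\ b&\bar a\end{pmatrix},\qquad r=\frac ba .
\]
The function $a(k)=\lim_{x\to+\infty}(Z_-)_{22}$ extends to $\im k>0$. Solving the system at $k=0$ gives $r(0)=-\tanh\int u_0$. Put
\[
\theta(k)=32tk^5-2xk,\qquad f=re^{i\theta},
\]
and let $\mathcal H^p_\pm$ be the Hardy spaces of the upper and lower half-planes. We use three published results, which are also the starting point of \cite{LCG}. None of them concerns large times.

\smallskip\noindent{\bf (F1) Inverse scattering} \cite{BC}. If $u_0\in\mathscr S(\R)$, then $r\in\mathscr S(\R)$ and \eqref{eq} has a global Schwartz solution, which conserves $\|u\|_2$ and $a(k)$. It is given by $u=-2i\lim_{k\to i\infty}kM_{12}(k)$, where
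\begin{equation}\label{rhp}
M_\pm-I\in\mathcal H^2_\pm,\qquad M_+=M_-\begin{pmatrix}1-|f|^2&-\bar f\\ f&1\end{pmatrix}\quad\text{on }\R .
\end{equation}

\noindent{\bf (F2) The scattering map} \cite{Zh}. For each integer $j\ge0$, the map $u_0\mapsto r$ is a homeomorphism from the real functions in $H^{j,1}$ onto the set of $r\in H^1$ with $k^jr\in L^2$, $r(-k)=\overline{r(k)}$ and $\|r\|_\infty<1$.

\smallskip\noindent{\bf (F3) Local theory} \cite{Kw,Gr}. For $s\ge3/4$, the Duhamel form of \eqref{eq} has a solution in $C([-T,T];H^s)$, where $T>0$ depends only on a bound for $\|u_0\|_{H^s}$. It depends continuously on $u_0$, and it is unique in a Bourgain space that contains the Schwartz solutions.

\subsection{Main results}

Set
\[
k_0=\Big(\frac{|x|}{80t}\Big)^{1/4},\qquad \tau=tk_0^5,\qquad \nu=-\frac1{2\pi}\ln(1-|r(k_0)|^2).
\]
For constants $M,M',\tilde M>1$, the regions of \cite{LCG} are
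\begin{gather*}
\text{I: } x>0,\ k_0\le M,\ \tau\to\infty;\qquad \text{II: } x>0,\ \tilde M\le\tau=o(t^{2/7});\qquad \text{III: }\tau\le M';\\
\text{IV: } x<0,\ k_0\le M,\ \tau\ge\tilde M;\qquad \text{V: } x<0,\ k_0\ge M .
\end{gather*}
The leading terms are
\begin{align*}
u_{as}(x,t)&=\frac{\sqrt\nu}{2k_0\sqrt{10k_0t}}\cos\big(128\tau-\nu\ln(2560\tau)+\varphi(k_0)\big),\\
\varphi(k_0)&=-\frac{3\pi}4-\arg r(k_0)+\arg\Gamma(i\nu)-\frac1\pi\int_{-k_0}^{k_0}\ln\Big(\frac{1-|r(s)|^2}{1-|r(k_0)|^2}\Big)\frac{ds}{s-k_0},\\
u_{ss}(x,t)&=\Big(\frac8{5t}\Big)^{1/5}u_p\Big(\frac{x}{(20t)^{1/5}}\Big).
\end{align*}
Here $u_{as}=0$ if $\nu=0$, and $u_p$ is the solution with Stokes parameter $r(0)$ (see Appendix \ref{app}) of the fourth order Painlev\'e II equation
\begin{equation}\label{P2}
u_p''''-40u_p^2u_p''-40u_p(u_p')^2+96u_p^5-4yu_p=0 .
\end{equation}

\begin{theorem}\label{T1}
Let $u_0\in\mathscr S(\R)$, with $\|r\|_\infty\le\rho<1$ and $\|r'\|_2\le N$. The following hold for $t\ge1$, with constants depending only on $\rho$ and $N$.

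{\rm(a)} If $x>0$ and $\tau\ge1$, in particular in Region I,
\[u=u_{as}+O\big(\tau^{-1}+(k_0^3t)^{-3/4}\big).\]

{\rm(b)} For every $x\in\R$, in particular in Regions II and III,
\[u=u_{ss}+O(t^{-3/10}).\]

{\rm(c)} If $x<0$ and $\tau\ge1$, in particular in Region IV,
\[u=u_{ss}+O(t^{-3/10}\tau^{-7/10}).\]

{\rm(d)} If $x<0$ and $k_0\ge1$, in particular in Region V,
\[u=O(t^{-3/10}\tau^{-7/10}).\]
\end{theorem}

\begin{theorem}\label{T2}
For $3/4\le s\le1$, equation \eqref{eq} is globally well-posed in $H^s(\R)$, and $\sup_t\|u(t)\|_{H^s}$ is bounded in terms of $s$ and $\|u_0\|_{H^s}$.
\end{theorem}

\begin{theorem}\label{T3}
Theorem \ref{T1} holds for the strong solution with any $u_0\in H^{s,1}(\R)$, $s\ge3/4$.
\end{theorem}

\begin{remark}
These results contain the three main theorems of \cite{LCG} (we refer to the arXiv text), except at two points where the printed statement is incorrect.

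First, the phase is printed there with $+\nu\ln(2560\tau)$. This is a misprint: the computation in Section 2 of that paper gives the minus sign, as does \cite[Theorem 1.1]{HZ}.

Second, the errors claimed in Regions IV and V are $O(t^{-3/10}e^{-c\tau^{4/5}})$ and $O(t^{-1/5}e^{-c\tau}+t^{-3/10}e^{-c\tau^{4/5}})$. We do not prove these, because they are false even for $u_0\in H^{4,1}$. Proposition \ref{false} gives a counterexample and shows that the uniform bounds (c) and (d) are optimal. The corresponding errors for the modified KdV equation in \cite{CL} are also algebraic.
\end{remark}

{\bf Notations.} Integrals without limits are over $\R$, and $\jb z=(1+|z|^2)^{1/2}$. The Cauchy integral $C\phi(z)=\frac1{2\pi i}\int\frac{\phi(s)}{s-z}ds$ has boundary values $C_\pm=\pm\frac12+\mathsf H$, where $\mathsf H$ is the principal value integral. Thus $\pm C_\pm$ is the orthogonal projection onto $\mathcal H^2_\pm$, and
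\begin{equation}\label{dual}
\|C_+\bar\phi\|_2=\|C_-\phi\|_2=\sup\Big\{\Big|\int\phi h\Big|:\ h\in\mathcal H^2_+,\ \|h\|_2=1\Big\}.
\end{equation}
We call $r$ \emph{admissible} if $r\in\mathscr S(\R)$, $r(-k)=\overline{r(k)}$ and $\|r\|_\infty\le\rho$. Hardy's inequality is $\|g/z\|_2\le2\|g'\|_2$ when $g(0)=0$.

Section \ref{s2} introduces the tools and treats Region I. Sections \ref{s3} and \ref{s4} treat the other regions. Section \ref{s5} proves Theorems \ref{T2} and \ref{T3}, and the appendix identifies the Painlev\'e term.

\section{Asymptotics in Region I}\label{s2}

Until the last paragraph of this section, implicit constants depend only on $\rho$.

\subsection{Conjugation}

Let $\Omega$ be a bounded interval, possibly empty, and put $S=C_+-1_\Omega$ and $S'=-C_--1_\Omega$. Each is a difference of two orthogonal projections, so $\|S\|,\|S'\|\le1$ on $L^2$. Also $\int\phi\,S\psi=\int\psi\,S'\phi$. For $F\in L^1$ with $\|F\|_\infty\le\rho$, consider
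\begin{equation}\label{sys}
\alpha=-S'(F\beta),\qquad \beta=-S\big(\bar F(1+\alpha)\big),\qquad Q_\Omega[F]:=\int\bar F(1+\alpha).
\end{equation}
The operator $\mathcal A_F\beta=S(\bar FS'(F\beta))$ has norm at most $\rho^2$. So \eqref{sys} has a unique solution in $L^2\times L^2$, and
\begin{equation}\label{sol}
\beta=-(1-\mathcal A_F)^{-1}S\bar F,\qquad \|\alpha\|_2+\|\beta\|_2\lesssim\|S\bar F\|_2,\qquad Q_\Omega[F]=\int\bar F-\int F\beta\,S\bar F .
\end{equation}
Write $Q=Q_\emptyset$. The first row $(m_1,m_2)$ of \eqref{rhp} satisfies
\begin{equation}\label{row}
m_{1+}-m_{1-}=fm_{2+},\qquad m_{2+}-m_{2-}=-\bar fm_{1-}.
\end{equation}
By Plemelj's formula this is \eqref{sys} with $\Omega=\emptyset$, $F=f$ and $(1+\alpha,\beta)=(m_{1-},m_{2+})$. Since $C_\pm$ commute with dilations, we obtain
\begin{equation}\label{uQ}
u(x,t)=-\frac1\pi Q[re^{i\theta}],\qquad Q[f]=K\,Q[f(K\,\cdot)]\quad(K>0).
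\end{equation}

\begin{lemma}\label{conj}
Let $\delta=\exp C\big(1_\Omega\ln(1-|f|^2)\big)$ and $F=f/(\delta_+\delta_-)$. Then $|F|=|f|$ and $Q[f]=Q_\Omega[F]$.
\end{lemma}

\begin{proof}
In each half-plane $\ln\delta$ lies in $\mathcal H^2$ and has bounded real part, so $\delta^{\pm1}-1\in\mathcal H^2\cap\mathcal H^\infty$. Moreover $|\delta_+\delta_-|=1$ and $\delta_+=(1-1_\Omega|f|^2)\delta_-$. Put $n_1=m_1/\delta$ and $n_2=m_2\delta$. Define $(1+\alpha,\beta)$ to be $(n_{1-},n_{2+})$ off $\Omega$ and $(n_{1+},n_{2-})$ on $\Omega$. Then \eqref{row} becomes
\[
n_{1+}-n_{1-}=F\beta,\qquad n_{2+}-n_{2-}=-\bar F(1+\alpha).
\]
Plemelj's formula gives \eqref{sys}, and $Q_\Omega[F]=2\pi i\lim kn_2=2\pi i\lim km_2=Q[f]$.
\end{proof}

\subsection{A variational identity and a linear estimate}

\begin{lemma}\label{var}
Given any $\phi_0,\psi_0\in L^1\cap L^2$, put
\[
\alpha_0=-S'\phi_0,\qquad\beta_0=-S\psi_0,\qquad R_1=\bar F(1+\alpha_0)-\psi_0,\qquad R_2=F\beta_0-\phi_0 .
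\]
Then
\begin{align}
Q_\Omega[F]-\int\psi_0&=\int\big((1+\alpha)R_1+\beta R_2\big)\label{v1}\\
&=\int\big((1+\alpha_0)R_1+\beta_0R_2\big)+O\big(\|SR_1\|_2^2+\|R_2\|_2^2\big).\label{v2}
\end{align}
\end{lemma}

\begin{proof}
Let $\psi=\bar F(1+\alpha)$ and $\phi=F\beta$. The integrand in \eqref{v1} equals
\[
\psi-\psi_0+(\psi\alpha_0-\phi_0\beta)+(\phi\beta_0-\psi_0\alpha).
\]
Both brackets have integral zero, because $S'$ is the transpose of $S$. This proves \eqref{v1}. Next,
\[
\alpha-\alpha_0=-S'\big(F(\beta-\beta_0)+R_2\big),\qquad \beta-\beta_0=-S\big(\bar F(\alpha-\alpha_0)+R_1\big).
\]
Hence $\|\beta-\beta_0\|_2\lesssim\|SR_1\|_2+\|R_2\|_2$ and $\int(\alpha-\alpha_0)R_1=-\int(F(\beta-\beta_0)+R_2)\,SR_1$. The Cauchy--Schwarz inequality gives \eqref{v2}.
\end{proof}

\begin{lemma}\label{lin}
Let $\theta$ be a nonconstant real polynomial. Suppose that $\jb z^ng\in H^1$ for all $n$ and that $\theta'\ge0$ on $\supp g$. Put $W_g=|g'|+|g\theta''/\theta'|$. Let $h=1$ or $h\in\mathcal H^p_+$ with $p\in\{1,2\}$, and put $h^*(z)=\sup_{v>0}|h(z+iv)|$. Then for every $V>0$,
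\begin{equation}\label{l1}
\Big|\int ge^{i\theta}h\Big|\le\int_{\supp g}\Big(|g|e^{-V\theta'}+W_g\min\big(V,2/\theta'\big)\Big)h^* .
\end{equation}
If $\theta'\ge\Lambda>0$ on $\supp g$, then for $h\in\mathcal H^p_+$,
\begin{equation}\label{l2}
\Big|\int ge^{i\theta}\Big|\lesssim\|W_g\|_2\|1/\theta'\|_{L^2(\supp g)},\qquad
\Big|\int ge^{i\theta}h\Big|\lesssim\Lambda^{-p/2}\|W_g\|_2\|h\|_p .
\end{equation}
\end{lemma}

\begin{proof}
Let $j(v)=\int g\,e^{i\theta-v\theta'}h(z+iv)\,dz$, a continuous function of $v\ge0$. For $v>0$,
\[
j'(v)=i\int ge^{-v\theta'}\partial_z\big(e^{i\theta}h(z+iv)\big)dz=-i\int(g'-v\theta''g)\,e^{i\theta-v\theta'}h(z+iv)\,dz .
\]
Therefore $|j'(v)|\le\int W_ge^{-v\theta'/2}|h(z+iv)|\,dz$. Integration over $0<v<V$ gives \eqref{l1}. Integration over $v>0$ gives \eqref{l2}, since Poisson's formula yields $\|h(\cdot+iv)\|_2\lesssim v^{1/2-1/p}\|h\|_p$.
\end{proof}

\subsection{Analysis of the model problem}

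Let $|c|\le\rho$ and $1-|c|^2=e^{-2\pi\nu}$. We solve the analogue of \eqref{sys} for $\Omega=(-\infty,0)$ and
\[
F^0(\zeta)=c\,(\pm\zeta)^{-2i\nu}e^{i\zeta^2/2}\qquad(\pm\re\zeta>0).
\]
Let $D_p$ be the parabolic cylinder function. Put $E_p(\xi)=\xi^{-p}e^{\xi^2/4}D_p(\xi)$ for $\re\xi>0$, and extend $E_p$ evenly. We need two classical formulas \cite[9.246, 9.248]{GR}. The first is $E_p(\xi)=1+O(\xi^{-2})$ at infinity, uniformly for bounded $p$. The second is
\[
D_p(\xi)=e^{i\pi p}D_p(-\xi)+\frac{\sqrt{2\pi}}{\Gamma(-p)}e^{i\pi(p+1)/2}D_{-1-p}(-i\xi).
\]
At $\xi=i\sigma$ with $\sigma>0$, it reads
\begin{equation}\label{Ejump}
E_p(i\sigma-0)-E_p(i\sigma+0)=\frac{\sqrt{2\pi}}{i\,\Gamma(-p)}\,\sigma^{-1-2p}e^{-\sigma^2/2}E_{-1-p}(\sigma).
\end{equation}
Define
\begin{gather*}
\gamma=\frac{\bar c\,\Gamma(1+i\nu)}{\sqrt{2\pi}}e^{\pi\nu/2-3\pi i/4},\qquad
X(\zeta)=E_{i\nu}(e^{i\pi/4}\zeta),\qquad Y(\zeta)=\frac\gamma\zeta E_{-1-i\nu}(e^{-i\pi/4}\zeta),\\
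\Psi(\zeta)=\overline{F^0(\bar\zeta)}\,X(\zeta),\qquad \Phi(\zeta)=F^0(\zeta)Y(\zeta).
\end{gather*}
Euler's reflection formula gives $|\gamma|^2=\nu$ and $c\gamma=\sqrt{2\pi}\,e^{-\pi\nu/2-i\pi/4}/\Gamma(-i\nu)$. The functions $X,\Psi$ are even, the functions $Y,\Phi$ are odd, and
\begin{equation}\label{XY}
|X-1|\lesssim\jb\zeta^{-2},\qquad |Y|\lesssim\jb\zeta^{-1}.
\end{equation}

\begin{lemma}\label{model}
For real $\zeta\neq0$, with integrals improper at infinity,
\begin{gather}
X-1=-(\tfrac12\sgn\zeta-\mathsf H)\Phi,\qquad Y=-(\tfrac12\sgn\zeta+\mathsf H)\Psi,\label{m1}\\
\Psi^\#(\zeta):=\int_0^\zeta\Psi=\pi i\gamma\sgn\zeta+O(\jb\zeta^{-1}),\qquad
\Phi^\#(\zeta):=-\int_{|\zeta|}^\infty\Phi=O(\jb\zeta^{-2}).\label{m2}
\end{gather}
\end{lemma}

\begin{proof}
Orient the lines $e^{\pm i\pi/4}\R$ from left to right. Apply \eqref{Ejump} with $p=i\nu$ and $p=-1-i\nu$, and use parity. This shows that the only jump of $X$ is $X_+-X_-=\Phi$ on $e^{i\pi/4}\R$, and the only jump of $Y$ is $Y_+-Y_-=-\Psi$ on $e^{-i\pi/4}\R$. By \eqref{XY} and Cauchy's formula,
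\[
X(\zeta)-1=\frac1{2\pi i}\int_{e^{i\pi/4}\R}\frac{\Phi(s)\,ds}{s-\zeta},\qquad Y(\zeta)=-\frac1{2\pi i}\int_{e^{-i\pi/4}\R}\frac{\Psi(s)\,ds}{s-\zeta}.
\]
Letting $\zeta\to\infty$ gives $\int_{e^{-i\pi/4}\R}\Psi=2\pi i\gamma$. By Jordan's lemma both lines can be turned onto $\R$, which gives \eqref{m1} and $\int\Psi=2\pi i\gamma$. For the tails in \eqref{m2}, integrate $\Phi$ and $\Psi$ along $s=|\zeta|+e^{\pm i\pi/4}\sigma$, $\sigma>0$, respectively. There $|e^{\pm is^2/2}|=e^{-|\zeta|\sigma/\sqrt2-\sigma^2/2}$, and \eqref{XY} applies.
\end{proof}

\subsection{Asymptotics for $u(x,t)$}

Let $x>0$ and $\tau\ge1$. Substitute $k=k_0z$, and keep the letters $r,\theta$ for the rescaled functions. Then $\theta=32\tau(z^5-5z)$. Put
\[
\lambda=\sqrt{640\tau},\qquad \varepsilon=\|\partial_zr\|_2,\qquad d(z)=\big||z|-1\big|,\qquad w=\frac1{1+\lambda d}.
\]
We have $|\theta'|\ge\lambda^2d/4$ and $|\theta''/\theta'|\le4/d$. For $\Omega=(-1,1)$, the function $F$ of Lemma \ref{conj} is
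\[
F=A\,\Big|\frac{z+1}{z-1}\Big|^{2i\nu}e^{i\theta},\qquad A=re^{-i\omega},\qquad
i\omega=2\mathsf H\Big(1_\Omega\ln\frac{1-|r|^2}{1-|r(1)|^2}\Big).
\]
The argument of $\mathsf H$ is real and even, and it lies in $H^1$ because it vanishes at $\pm1$. So $\omega$ is real and odd, $\|A'\|_2\lesssim\varepsilon$, and $F(-z)=\overline{F(z)}$. In the model take
\[
c=A(1)(2\lambda)^{2i\nu}e^{-128i\tau}.
\]

\begin{proposition}\label{osc}
For admissible $r$ and $\tau\geq1$,
\[
Q[re^{i\theta}]=\frac{4\pi}\lambda\re(i\gamma)+O\big(\varepsilon\lambda^{-3/2}+\varepsilon^2\lambda^{-2}+\lambda^{-2}\ln\lambda\big).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the trial functions.} On $[\frac12,\frac32]$ we have $\theta=-128\tau+\frac12\lambda^2\eta^2$, where
\[
\eta(z)=(z-1)\sqrt{(z^3+2z^2+3z+4)/10},\qquad \eta'>0,\qquad\eta'(1)=1 .
\]
Extend $\eta$ to a smooth diffeomorphism of $\R$ that is affine near $\pm\infty$. Fix $\chi\in C_c^\infty(\frac12,\frac32)$ with $0\le\chi\le1$ and $\chi=1$ near $1$. For a function $G(\zeta)$ put
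\[
\mathcal TG(z)=\chi(z)G(\lambda\eta(z))+\overline{\chi(-z)G(\lambda\eta(-z))}.
\]
We use Lemma \ref{var} with $\psi_0=\mathcal T\Psi$ and $\phi_0=\mathcal T\Phi$.

Consider the kernel
\[
\mathcal K(s,z)=\frac{\chi(s)}{\eta'(s)(s-z)}-\frac{\chi(z)}{\eta(s)-\eta(z)}.
\]
Its poles cancel, so it is smooth. It tends to $0$ as $|s|\to\infty$, and $|\partial_s\mathcal K|\lesssim\jb s^{-2}\jb z^{-1}$. For $G=\Psi$ or $\Phi$, a change of variables and an integration by parts give
\[
\mathsf H\big[\chi\,G(\lambda\eta)\big](z)-\chi(z)(\mathsf HG)(\lambda\eta(z))=-\frac1{2\pi i\lambda}\int\partial_s\mathcal K(s,z)\,G^\#(\lambda\eta(s))\,ds .
\]
By \eqref{m2}, the primitive $\Psi^\#$ is bounded and the primitive $\Phi^\#$ is integrable. The operators $S$ and $S'$ equal $\frac12\sgn(|z|-1)\pm\mathsf H$, and they commute with $\phi(z)\mapsto\overline{\phi(-z)}$. So \eqref{m1} yields
\begin{equation}\label{ab}
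\alpha_0=\mathcal T(X-1)+O(\lambda^{-2}\jb z^{-1}),\qquad \beta_0=\mathcal TY+O(\lambda^{-1}\jb z^{-1}).
\end{equation}
In particular $|\alpha_0|+|\beta_0|+|\phi_0|\lesssim w$. Using \eqref{m2} again,
\begin{equation}\label{lead}
\int\psi_0=-\frac2\lambda\re\int\Big(\frac\chi{\eta'}\Big)'\,\Psi^\#(\lambda\eta)\,dz=\frac{4\pi}\lambda\re(i\gamma)+O(\lambda^{-2}\ln\lambda).
\end{equation}

\emph{Step 2: the linear term.} Let $F_0=\mathcal TF^0$ and $\Delta=F-F_0=ge^{i\theta}$. Then $g(-z)=\overline{g(z)}$, and for $z>0$,
\[
g=\Big|\frac{z+1}{z-1}\Big|^{2i\nu}\bigg\{A(z)-A(1)+A(1)\bigg(1-\chi(z)\Big|\frac{2(z-1)}{(z+1)\eta(z)}\Big|^{2i\nu}\bigg)\bigg\}.
\]
The last parenthesis is smooth, vanishes at $z=1$, and is constant off $\supp\chi$. Put $W=|g'|+|g|/d+\jb z^{-1}$. By Hardy's inequality, $W\lesssim W_1+\jb z^{-1}$ for some $W_1$ with $\|W_1\|_2\lesssim\varepsilon$. Hence
\begin{equation}\label{W}
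\|W\|_2\lesssim1+\varepsilon,\qquad \|Ww\|_2\lesssim\varepsilon+\lambda^{-1/2},\qquad \|Ww\|_1\lesssim\varepsilon\lambda^{-1/2}+\lambda^{-1}\ln\lambda .
\end{equation}
Since $g(\pm1)=0$, we may apply \eqref{l1} to the pairs $(1_{\Omega^c}g,\theta)$ and $(1_\Omega\bar g,-\theta)$. With $V=1/\lambda$, its right side is $O(\lambda^{-1}\int Wwh^*)$. Note that $S\bar\Delta=C_+(1_{\Omega^c}\bar\Delta)+C_-(1_\Omega\bar\Delta)$. Take first $h=1$, and then use \eqref{dual} with the maximal inequality $\|h^*\|_2\lesssim\|h\|_2$. This gives
\begin{equation}\label{D}
\Big|\int\bar\Delta\Big|\lesssim\lambda^{-1}\|Ww\|_1,\qquad \|S\bar\Delta\|_2\lesssim\lambda^{-1}\|Ww\|_2 .
\end{equation}

\emph{Step 3: the residuals.} Write $R_1=\bar\Delta(1+\alpha_0)+e_1$ and $R_2=\Delta\beta_0+e_2$. Then $e_j(-z)=\overline{e_j(z)}$, and for $z>0$,
\[
e_1=\bar F_0\,\big(1+\alpha_0-X(\lambda\eta)\big),\qquad e_2=F_0\,\big(\beta_0-Y(\lambda\eta)\big).
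\]
Both are supported in $[-2,2]$. By \eqref{XY} and \eqref{ab}, $e_1=O(\lambda^{-2})$ and $e_2=O(\lambda^{-1})$. Since $|\Delta|w\le Wdw\le W/\lambda$, we get
\begin{equation}\label{R}
|R_1-\bar\Delta|+|R_2|\lesssim W/\lambda .
\end{equation}
By \eqref{D} and \eqref{R}, the quadratic error in \eqref{v2} is $O(\lambda^{-2}\|W\|_2^2)$. Since $\int\bar\Delta\alpha_0=-\int\phi_0S\bar\Delta$, the integral in \eqref{v2} equals
\[
\int\bar\Delta-2\int\phi_0\,S\bar\Delta+\int e_1+\int\big(\alpha_0(R_1-\bar\Delta)+\beta_0R_2\big)
=O\big(\lambda^{-1}\|Ww\|_1+\lambda^{-3/2}\|Ww\|_2+\lambda^{-2}\big).
\]
The proposition follows from \eqref{lead}, \eqref{W} and Lemma \ref{conj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}{\rm(a)}]
By \eqref{uQ}, the leading term of $u$ is $4k_0\lambda^{-1}\re(-i\gamma)$. This is $u_{as}$, because $|\gamma|=\sqrt\nu$ and
\[
\arg(-i\gamma)=128\tau-\nu\ln(4\lambda^2)-\tfrac{3\pi}4-\arg r(1)+\arg\Gamma(i\nu)+\omega(1).
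\]
Since $\varepsilon\le Nk_0^{1/2}$, the error is $O\big((k_0^3t)^{-3/4}+(k_0^3t)^{-1}+k_0\tau^{-5/6}\big)$. Here $k_0^3t=t^{2/5}\tau^{3/5}\ge1$. Also $k_0\tau^{-5/6}=\big((k_0^3t)^{-3/4}\big)^{2/3}(\tau^{-1})^{1/3}$, so Young's inequality finishes the proof.
\end{proof}

\section{Asymptotics in Regions II and III}\label{s3}

From now on $\Omega=\emptyset$, and constants may also depend on $N$. By Lemma \ref{limit}, $-\pi u_{ss}(x,t)$ is a limit of values $Q[\tilde re^{i\theta}]$, where $\tilde r$ is admissible, $\tilde r(0)=r(0)$ and $\|\tilde r'\|_2\le1$. It is therefore enough to bound
\[
\mathcal D=\big|Q[re^{i\theta}]-Q[\tilde re^{i\theta}]\big|
\]
uniformly over such $\tilde r$.

\begin{lemma}\label{comp}
Let $f,\tilde f\in L^1$ be bounded by $\rho$. Suppose that $f-\tilde f=ge^{i\theta}$ with $g\in\mathscr S(\R)$ and $\theta'\ge\Lambda>0$ on $\supp g$. Put $B=\|C_-f\|_2+\|C_-\tilde f\|_2$. Then
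\begin{gather}
\|C_-(ge^{i\theta})\|_2\lesssim\Lambda^{-1}\|W_g\|_2,\label{c1}\\
|Q[f]-Q[\tilde f]|\lesssim\|W_g\|_2\big(\|1/\theta'\|_{L^2(\supp g)}+\Lambda^{-1}B+\Lambda^{-1/2}B^2\big).\label{c2}
\end{gather}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{dual} and \eqref{l2}. In \eqref{v1}, take as trial functions those of the exact solution $(\tilde\alpha,\tilde\beta)$ for $\tilde f$. This gives
\begin{equation}\label{diff}
Q[f]-Q[\tilde f]=\int\overline{(f-\tilde f)}\,(1+\alpha)(1+\tilde\alpha)+\int(f-\tilde f)\,\beta\tilde\beta .
\end{equation}
The functions $\bar\alpha,\bar{\tilde\alpha},\beta,\tilde\beta$ lie in $\mathcal H^2_+$ with norms $O(B)$. Their pairwise products lie in $\mathcal H^1_+$ with norms $O(B^2)$. Apply \eqref{l2} to each term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}{\rm(b)}]
The case $x<0$, $\tau\ge1$ is contained in part (c), proved in Section \ref{s4}. If $x>0$ and $k_0\ge1$, both terms of $\mathcal D$ are $O(t^{-1/2})$ by Section \ref{s2}. In the remaining cases put
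\[
K=\max(k_0,t^{-1/5})\le1,\qquad \sigma=tK^5=\max(\tau,1),
\]
and substitute $k=Kz$. Then $\theta'=160\sigma(z^4-c_0)$ with $|c_0|\le1$. The function $g=r-\tilde r$ satisfies $g(0)=0$ and $\|g'\|_2\lesssim K^{1/2}$. Since $K^{3/2}\sigma^{-3/10}=t^{-3/10}$, we must show that the rescaled values of $Q$ differ by $O(K^{1/2}\sigma^{-3/10})$.

Fix an even $\chi_1\in C_c^\infty(-3,3)$ with $0\le\chi_1\le1$ and $\chi_1=1$ on $[-2,2]$. Then $\chi_1g=O(K^{1/2})$ in $L^1\cap L^\infty\cap H^1$. Put
\[
r_\mu=\tilde r+\mu\chi_1g,\qquad q(\mu)=Q[r_\mu e^{i\theta}],\qquad 0\le\mu\le L:=\max(1,c_1K^{-1/2}).
\]
For $\mu\le1$, convexity gives $\|r_\mu\|_\infty\le\rho$. For a small constant $c_1>0$, we therefore have $\|r_\mu\|_\infty\le(1+\rho)/2$ and $\|r_\mu'\|_2\lesssim1$ on all of $[0,L]$.

On $|z|\ge2$ we have $\theta'\gtrsim\sigma z^4$ and $|\theta''/\theta'|\lesssim1/|z|$. Splitting with $\chi_1$ and using \eqref{c1} on the outer part, we see that $C_-(re^{i\theta})$ and $C_-(r_\mu e^{i\theta})$ are $O(1)$ in $L^2$. Now apply \eqref{c2} to $r-r_1=(1-\chi_1)g$. With Hardy's inequality, this gives
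\begin{equation}\label{far}
|Q[re^{i\theta}]-q(1)|\lesssim K^{1/2}\sigma^{-1/2}.
\end{equation}

It remains to bound $q(1)-q(0)$. Differentiate \eqref{sol} in $\mu$. Each derivative replaces a factor $F$ or $\bar F$ by $\chi_1ge^{i\theta}$ or its conjugate. The resolvents and $\|S\bar F\|_2$ stay bounded. Hence
\[
|q'|\lesssim K^{1/2},\qquad |q'''|\lesssim K^{3/2}\qquad\text{on }[0,L].
\]
This suffices when $\sigma=1$. If $\sigma>1$, then $x>0$ and $K=k_0$, so Proposition \ref{osc} gives $|q|\lesssim\sigma^{-1/2}$ on $[0,L]$. Taylor's formula on intervals of length $\ell\le L$ gives the Landau--Kolmogorov inequality
\[
\|q'\|_\infty\lesssim\ell^{-1}\|q\|_\infty+\ell^2\|q'''\|_\infty .
\]
With $\ell=L\sigma^{-1/6}$ we obtain $|q(1)-q(0)|\lesssim K^{1/2}\sigma^{-1/3}$. Since $1/3>3/10$, this and \eqref{far} complete the proof.
\end{proof}

\section{Asymptotics in Regions IV and V}\label{s4}

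\begin{proof}[Proof of Theorem \ref{T1}{\rm(c)} and {\rm(d)}]
Let $x<0$ and $\tau\ge1$, so that $|x|\ge80$ and $|x|k_0=80\tau\geq80$. In the original variable,
\[
\theta'=160t(k^4+k_0^4)\ge2|x|,\qquad \Big|\frac{\theta''}{\theta'}\Big|\le\frac4{\max(|k|,k_0)},\qquad \|1/\theta'\|_2\lesssim\frac{k_0^{1/2}}{|x|}.
\]
Thus $\|W_r\|_2+\|W_{\tilde r}\|_2\lesssim1+k_0^{-1/2}\lesssim|x|^{1/2}$, and \eqref{c1} gives $B\lesssim|x|^{-1/2}$. Hardy's inequality gives $\|W_{r-\tilde r}\|_2\lesssim1$. By \eqref{c2},
\[
\mathcal D\lesssim k_0^{1/2}|x|^{-1}+|x|^{-3/2}\lesssim k_0^{1/2}|x|^{-1}=\tfrac1{80}\,t^{-3/10}\tau^{-7/10}.
\]
This proves (c). If $k_0\ge1$, then $\|W_r\|_2\lesssim1$, so the same computation applies with $\tilde r=0$. This proves (d).
\end{proof}

\begin{proposition}\label{false}
{\rm(i)} There is a real $u_0\in H^{4,1}$ with $u_{ss}\equiv0$ such that, on every ray $x=-80k_0^4t$ with $k_0>0$ fixed,
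\[
u(x,t)=\frac1{2\pi x^2}+O(t^{-5/2}).
\]
{\rm(ii)} For some fixed $\rho$ and $N$, the bounds in Theorem \ref{T1}{\rm(c)} and {\rm(d)} are attained, up to a constant, at each point $(x,t)$ by a suitable datum.
\end{proposition}

\begin{proof}
(i) By (F2), $r(k)=|k|e^{-k^2}$ is the reflection coefficient of a real $u_0\in H^{4,1}$. Since $r(0)=0$, we have $u_{ss}\equiv0$. For Schwartz data, \eqref{sol}, \eqref{l2} and \eqref{c1} give, on the ray,
\[
\Big|\pi u+\int\bar f\,\Big|=\Big|\int f\beta\,C_+\bar f\,\Big|\lesssim|x|^{-5/2}\|W_r\|_2^3\lesssim_{k_0} t^{-5/2}.
\]
Approximate $u_0$ in $H^{4,1}$ by Schwartz functions. The reflection coefficients converge in $H^1\cap L^1$ by (F2). The solutions converge pointwise by Theorem \ref{T2}, whose proof does not use this section. So the bound holds for $u_0$. Three integrations by parts give
\[
\int\bar f=2\re\int_0^\infty ke^{-k^2}e^{i\theta}dk=-\frac2{\theta'(0)^2}+O(t^{-3})=-\frac1{2x^2}+O(t^{-3}).
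\]

(ii) Let $\varepsilon=k_0^{-1/2}|x|^{-1}\le1/80$ and $r=\varepsilon\chi(|k|/k_0)e^{-i\theta}$. Then $r(0)=0$, $\|r'\|_2\lesssim1$ and $0\le f\le\varepsilon$. By \eqref{sol}, $|Q[f]-\int f|\le2\varepsilon^2\int f$. So $|u|$ is comparable to $\varepsilon k_0=k_0^{1/2}|x|^{-1}$.
\end{proof}

\section{Asymptotic behavior in low regularity spaces}\label{s5}

\subsection{Global well-posedness in $H^s$, $3/4\le s\le1$}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $u$ be a Schwartz solution, $m=\|u_0\|_2$ and $\kappa\ge\kappa_0:=1+m^2$. At a fixed time, let $(p,q)^T$ be the second column of $Z_-$ at $k=i\kappa$. Then
\[
p'=-2\kappa p+uq,\qquad q'=up,\qquad (p,q)(-\infty)=(0,1),\qquad q(+\infty)=a(i\kappa).
\]
Since $(q^2-p^2)'=4\kappa p^2$, we have $q^2-p^2\ge1$. So $p/q=\tanh h$ for a real Schwartz function $h$, and
\begin{equation}\label{back}
u=h'+\kappa\sinh2h,\qquad \ln a(i\kappa)=\int u\tanh h=2\kappa\int\sinh^2h .
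\end{equation}
Squaring the first identity gives $m^2=\int(h'^2+\kappa^2\sinh^22h)$. Therefore
\begin{equation}\label{energy}
\int\big(h'^2+4\kappa^2\sinh^4h\big)=m^2-2\kappa\ln a(i\kappa),
\end{equation}
which is independent of time by (F1).

The formula for $m^2$ also gives $\|h'\|_2\le m$ and $\|h\|_2\le m/(2\kappa)$. Hence $\|h\|_\infty^2\le m^2/(2\kappa)\le1$, and $\|h'+2\kappa h-u\|_2\lesssim m^3/\kappa$. Taking Fourier transforms, we find
\[
\big|\,\|h'\|_2-N_\kappa(u)\big|\lesssim\frac{m^3}\kappa,\qquad\text{where}\quad N_\kappa(u)^2=\int\frac{\xi^2|\hat u(\xi)|^2}{\xi^2+4\kappa^2}\,d\xi .
\]
Multiplying the first identity in \eqref{back} by $h^3$ and integrating gives $2\kappa\|h\|_4\le\|u\|_4$. Comparing \eqref{energy} at times $t$ and $0$, we conclude that
\[
N_\kappa(u(t))^2\lesssim N_\kappa(u_0)^2+\kappa^{-2}\big(m^6+\|u_0\|_4^4\big).
\]
For $s<1$, integrate this against $\kappa^{2s-1}d\kappa$ over $[\kappa_0,\infty)$. The resulting Fourier weight is $\lesssim_s|\xi|^{2s}$ everywhere, and $\gtrsim|\xi|^{2s}$ for $|\xi|\ge\kappa_0$. For $s=1$, multiply by $\kappa^2$ and let $\kappa\to\infty$. Since $H^s\subset L^4$ and $m$ is conserved, in both cases $\sup_t\|u(t)\|_{H^s}$ is bounded in terms of $s$ and $\|u_0\|_{H^s}$.

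Now approximate any $u_0\in H^s$ by Schwartz data. The corresponding solutions stay in a fixed ball of $H^s$, so (F3) can be iterated with a fixed time step. This gives a global solution with the same bound, which depends continuously on $u_0$ on each bounded time interval.
\end{proof}

\subsection{Global approximation in low regularity spaces}

\begin{proof}[Proof of Theorem \ref{T3}]
We may take $s=3/4$. Choose real Schwartz functions $u_{0,n}\to u_0$ in $H^{s,1}$ with $\int u_{0,n}=\int u_0$. By Theorem \ref{T2} and Sobolev embedding, $u_n(x,t)\to u(x,t)$ at every point. By (F2), $r_n\to r$ in $H^1$, so the constants in Theorem \ref{T1} are uniform for large $n$. Since $r_n(0)=r(0)$, the term $u_{ss}$ does not depend on $n$. The term $u_{as}=4k_0\lambda^{-1}\re(-i\gamma)$ is continuous in $r\in H^1$, by the formulas for $\gamma$, $c$ and $\omega$. Let $n\to\infty$ with $(x,t)$ fixed.
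\end{proof}

\appendix
\section{Fourth order Painlev\'e II RH problem}\label{app}

Let $r_0\in(-1,1)$, $y\in\R$ and $\theta(z)=2(\frac45z^5-yz)$. Let $P_1$ consist of the rays $\arg z=\pi/10$ and $\arg z=9\pi/10$, and let $P_2=\overline{P_1}$. Orient both from left to right. There is a unique bounded matrix function $M^P=I+O(1/z)$, analytic off these rays, with
\[
M^P_+=M^P_-\begin{pmatrix}1&0\\ r_0e^{i\theta}&1\end{pmatrix}\ \text{on }P_1,\qquad
M^P_+=M^P_-\begin{pmatrix}1&-r_0e^{-i\theta}\\0&1\end{pmatrix}\ \text{on }P_2 ,
\]
and $u_p(y):=-i\lim_{z\to\infty}zM^P_{12}$ solves \eqref{P2}. Up to a rescaling, this is the standard description of the generalized Ablowitz--Segur solutions; see \cite[Proposition 2.3]{CCG} and \cite[Section 2.3]{HZ}. It is also the definition of $u_p$ in \cite{LCG}, where the rays are drawn at the equivalent angle $\pi/6$.

\begin{lemma}\label{limit}
Fix $(x,t)$, and put $T=(20t)^{1/5}$ and $\tilde r_n(k)=r_0e^{-T^2k^2/n}$ with $r_0=r(0)$. Then $\|\tilde r_n'\|_2\to0$ and $Q[\tilde r_ne^{i(32tk^5-2xk)}]\to-\pi u_{ss}(x,t)$.
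\end{lemma}

\begin{proof}
The first claim is clear. Put $z=Tk$, $y=x/T$ and $f_n^\pm=r_0e^{-z^2/n\pm i\theta}$. By \eqref{uQ}, we must show that $Q_n:=Q[f_n^+]\to-2\pi u_p(y)$.

The function $e^{i\theta}$ is bounded between $\R$ and $P_1$ and decays rapidly on $P_1$. The same holds for $e^{-i\theta}$ and $P_2$. Moving the Cauchy integral of $f_n^-$ to $P_2$ and using Minkowski's inequality gives
\[
\|C_+f_n^-\|_2\lesssim\int_{P_2}|e^{-i\theta}||z|^{-1/2}|dz|<\infty .
\]
So the solutions $\alpha_n\in\mathcal H^2_-$ and $\beta_n\in\mathcal H^2_+$ of \eqref{sys} have bounded norms. They are therefore $O(|\im z|^{-1/2})$, uniformly in $n$. Moving the integrals in \eqref{sys} to the rays gives
\[
\alpha_n(z)=\int_{P_1}\frac{f_n^+\beta_n}{s-z}\frac{ds}{2\pi i},\qquad
\beta_n(z)=-\int_{P_2}\frac{f_n^-(1+\alpha_n)}{s-z}\frac{ds}{2\pi i},\qquad Q_n=\int_{P_2}f_n^-(1+\alpha_n).
\]
By Plemelj's formula, the same relations hold for $n=\infty$, with $(1+\alpha_\infty,\beta_\infty)$ the first row of $M^P$ and $Q_\infty=-2\pi u_p(y)$. The computation behind \eqref{diff}, with Fubini's theorem supplying the transposition, now gives
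\[
Q_n-Q_\infty=\int_{P_2}(f_n^--f_\infty^-)(1+\alpha_n)(1+\alpha_\infty)+\int_{P_1}(f_n^+-f_\infty^+)\beta_n\beta_\infty .
\]
This tends to $0$ by dominated convergence.
\end{proof}

\small
\begin{thebibliography}{99}
\bibitem{BC} R. Beals, R. R. Coifman, Scattering and inverse scattering for first order systems, Comm. Pure Appl. Math. 37 (1984), 39--90; Inverse scattering and evolution equations, ibid. 38 (1985), 29--42.
\bibitem{CCG} M. Cafasso, T. Claeys, M. Girotti, Fredholm determinant solutions of the Painlev\'e II hierarchy and gap probabilities of determinantal point processes, Int. Math. Res. Not. (2021), 2437--2478.
\bibitem{CL} G. Chen, J. Liu, Long-time asymptotics of the modified KdV equation in weighted Sobolev spaces, Forum Math. Sigma 10 (2022); arXiv:1903.03855.
\bibitem{Ch} X. Chen, Failure of fixed-profile modified scattering and generalized modified scattering for the 1D defocusing cubic NLS, arXiv:2608.02534.
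\bibitem{DZ93} P. Deift, X. Zhou, A steepest descent method for oscillatory Riemann--Hilbert problems. Asymptotics for the MKdV equation, Ann. of Math. 137 (1993), 295--368.
\bibitem{DZ03} P. Deift, X. Zhou, Long-time asymptotics for solutions of the NLS equation with initial data in a weighted Sobolev space, Comm. Pure Appl. Math. 56 (2003), 1029--1077.
\bibitem{DMM} M. Dieng, K. D. T.-R. McLaughlin, P. D. Miller, Dispersive asymptotics for linear and integrable equations by the $\bar\partial$ steepest descent method, Fields Inst. Commun. 83 (2019); arXiv:1809.01222.
\bibitem{Do} Y. Do, A nonlinear stationary phase method for oscillatory Riemann--Hilbert problems, Int. Math. Res. Not. (2011); arXiv:0910.2533.
\bibitem{GR} I. S. Gradshteyn, I. M. Ryzhik, Table of Integrals, Series, and Products, 7th ed., Academic Press, 2007.
\bibitem{Gr} A. Gr\"unrock, On the hierarchies of higher order mKdV and KdV equations, Cent. Eur. J. Math. 8 (2010), 500--536.
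\bibitem{HZ} L. Huang, L. Zhang, Higher order Airy and Painlev\'e asymptotics for the mKdV hierarchy, SIAM J. Math. Anal. 54 (2022); arXiv:2111.10924.
\bibitem{It} A. R. Its, Asymptotics of solutions of the nonlinear Schr\"odinger equation and isomonodromic deformations of systems of linear differential equations, Soviet Math. Dokl. 24 (1981), 452--456.
\bibitem{KVZ} R. Killip, M. Vi\c san, X. Zhang, Low regularity conservation laws for integrable PDE, Geom. Funct. Anal. 28 (2018), 1062--1090.
\bibitem{KT} H. Koch, D. Tataru, Conserved energies for the cubic nonlinear Schr\"odinger equation in one dimension, Duke Math. J. 167 (2018), 3207--3313.
\bibitem{Ko} W. Kohn, Variational methods in nuclear collision problems, Phys. Rev. 74 (1948), 1763--1772.
\bibitem{Kw} S. Kwon, Well-posedness and ill-posedness of the fifth-order modified KdV equation, Electron. J. Differential Equations (2008), No. 1; arXiv:0711.1060.
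\bibitem{LS} B. A. Lippmann, J. Schwinger, Variational principles for scattering processes. I, Phys. Rev. 79 (1950), 469--480.
\bibitem{LCG} N. Liu, M. Chen, B. Guo, Long-time asymptotic behavior of the fifth-order modified KdV equation in low regularity spaces, arXiv:1912.05342.
\bibitem{Va} G. G. Varzugin, Asymptotics of oscillatory Riemann--Hilbert problems, J. Math. Phys. 37 (1996), 5869--5892.
\bibitem{Wa} M. Wadati, B\"acklund transformation for solutions of the modified Korteweg--de Vries equation, J. Phys. Soc. Japan 36 (1974), 1498.
\bibitem{WM} F. Wang, W.-X. Ma, A $\bar\partial$-steepest descent method for oscillatory Riemann--Hilbert problems, arXiv:2011.14205.
\bibitem{ZM} V. E. Zakharov, S. V. Manakov, Asymptotic behavior of non-linear wave systems integrated by the inverse scattering method, Soviet Phys. JETP 44 (1976), 106--112.
\bibitem{Zh} X. Zhou, $L^2$-Sobolev space bijectivity of the scattering and inverse scattering transforms, Comm. Pure Appl. Math. 51 (1998), 697--731.
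\end{thebibliography}

\end{document}
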